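\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{Liouville's inequality in prescribed degree and height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liouville's inequality bounds from below the distance between two algebraic numbers $\xi$ and $\zeta$ of degrees $n$ and $m$. For $n\geq m+2$ and real $c>1$, Bugeaud asked for pairs that attain this bound up to a constant factor while the height of $\zeta$ is about the $c$-th power of the height of $\xi$. We construct such pairs for all degrees and all $c$ in an interval. The interval contains $(1,n/(n-m+1)]$, and it is $(1,2]$ when $m\leq 2$. In particular, for given $c$ and $n-m$ the problem has a positive answer for all but finitely many $n$. Both heights can be prescribed up to constant factors. The main tool is a factorization of a power of a linear polynomial modulo a large prime power, in which one factor has small height. We derive new restrictions on refinements of Liouville's inequality and end with some open problems.
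\end{abstract}

\maketitle

{\footnotesize{
{\em Keywords}: Liouville's inequality, approximation by algebraic numbers, resultants, Hensel's lemma \\
{\em Math Subject Classification 2020}: 11J68, 11C08, 11R09}}

\section{Introduction}

\subsection{Outline and notation} \label{out}

The height $H(P)$ of a polynomial $P$ is the largest modulus of its coefficients, and the height of an algebraic number is that of its minimal polynomial over $\mathbb{Z}$. Let $\xi$ and $\zeta$ be distinct algebraic numbers of degrees $n$ and $m$. Liouville's inequality states that
\begin{equation} \label{eq:liou}
\vert \xi-\zeta\vert \geq C(n,m)\, H(\xi)^{-m}H(\zeta)^{-n}
\end{equation}
with some $C(n,m)>0$, see G\"uting~\cite{gue} or \cite[Corollary~A.2]{bugbuch}. Bugeaud and Mignotte~\cite{bm} showed that \eqref{eq:liou} is optimal up to the constant if $m=1$ or $m=n$. Recently Bugeaud~\cite{bug} extended this to all degrees. In his examples $\xi$ and $\zeta$ have comparable heights.

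The question is more delicate if the number of smaller degree has much larger height. Suppose that $n\geq m+2$. For a fixed real $\xi$, the Subspace Theorem~\cite{schmidt} replaces the exponent $-n$ in \eqref{eq:liou} by $-m-1-\epsilon$. Thus \eqref{eq:liou} is far from the truth once $H(\zeta)$ is very large in terms of $H(\xi)$, but the theorem does not tell us when this starts to happen. Bugeaud~\cite[Problem~4.4]{bug} posed the following problem for $n\geq m+2$ and real $c>1$. Given $\epsilon>0$, find a constant $C$ and infinitely many pairs of algebraic numbers $\xi,\zeta$ of degrees $n,m$ with
\begin{equation} \label{eq:problem}
\vert \xi-\zeta\vert \leq C\, H(\xi)^{-m}H(\zeta)^{-n}, \qquad
H(\xi)^{c-\epsilon}<H(\zeta)<H(\xi)^{c+\epsilon}.
\end{equation}
We solve this problem for every pair of degrees and a whole interval of values $c$. Put
\[
\kappa(n,m)=
\begin{cases}
2, & m\in\{1,2\},\\[1mm]
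1+\dfrac{m(n-1)}{n(n-m+1)}, & m\geq 3.
\end{cases}
\]

\begin{theorem} \label{main}
Let $m\geq 1$ and $n\geq m+2$ be integers and let $1<c\leq \kappa(n,m)$. Then there are infinitely many pairs of real algebraic numbers $\xi,\zeta$ of degrees exactly $n,m$ such that
\[
\vert \xi-\zeta\vert \leq C\, H(\xi)^{-m}H(\zeta)^{-n}, \qquad
C^{-1}H(\xi)^{c}\leq H(\zeta)\leq C\, H(\xi)^{c},
\]
where $C$ depends on $n$ only. In particular, this holds whenever
\begin{equation} \label{eq:simple}
1<c\leq \frac{n}{n-m+1}.
\end{equation}
\end{theorem}

Hence, if $c$ and $n-m$ are given, then \eqref{eq:problem} is solvable for all large $n$. We do not decide the problem for $c>\kappa(n,m)$.

Theorem~\ref{main} follows from two more precise results, in which both heights are prescribed. Section~\ref{low} deals with rational and quadratic $\zeta$. Section~\ref{high} treats arbitrary degrees and contains an application to refinements of \eqref{eq:liou}. The longer proofs are collected in Section~\ref{proofs}, and Section~\ref{openp} lists what remains open.

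Throughout, $n>m\geq 1$ are integers and
\[
d=n-m.
\]
We write $A\ll B$ if $\vert A\vert\leq CB$ for some $C$ that depends on $n$ only, and $A\asymp B$ if $A\ll B\ll A$. Likewise ``large'' means larger than a bound that depends on $n$ only. Congruences between polynomials are meant coefficientwise.

\subsection{Known ratios} \label{known}

Denote by $\mathcal{C}_{n,m}$ the set of $c\geq 1$ for which \eqref{eq:problem} can be solved in the above sense for every $\epsilon>0$. Bugeaud's result~\cite[Theorem~1.1]{bug}, together with~\cite{bm} for $m=1$, gives $1\in\mathcal{C}_{n,m}$. As explained in~\cite[Section~4]{bug}, the reducible polynomials with close roots of Bugeaud and Dujella~\cite{bd} give $2\in\mathcal{C}_{n,1}$ for $n\geq 3$, and a construction of Badziahin~\cite{bad} gives $3\in\mathcal{C}_{3,1}$. There is related work of Pejkovi\'c~\cite{pej} on reducible quartic and quintic polynomials, which we know only from the account in~\cite{bug}. The examples described there yield isolated values of $c$. We are not aware of an earlier result which shows that $\mathcal{C}_{n,m}$ contains an interval for some $n\geq m+2$.

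Theorem~\ref{main} gives $[1,\kappa(n,m)]\subseteq \mathcal{C}_{n,m}$. More precisely, for given parameters $X,Y$ we will find real algebraic numbers $\xi,\zeta$ with
\begin{equation} \label{eq:goal}
\begin{gathered}
\deg \xi=n, \qquad \deg\zeta=m, \qquad H(\xi)\asymp X, \qquad H(\zeta)\asymp Y, \\
\vert \xi-\zeta\vert \asymp X^{-m}Y^{-n}.
\end{gathered}
\end{equation}

\section{Approximation by rational and quadratic numbers} \label{low}

For $m\leq 2$ our range does not shrink as $n$ grows.

\begin{theorem} \label{thmlow}
Let $m\in\{1,2\}$ and $n>m$. If $X$ is large and $X\leq Y\leq X^{2}$, then there are real algebraic numbers $\xi,\zeta$ that satisfy \eqref{eq:goal}.
\end{theorem}

For $m=1$ the endpoint $Y=X^{2}$ corresponds to the examples in~\cite{bd}. Our proof also starts from a one-parameter family with $Y\asymp X^{2}$. We then multiply both numbers by $(N+1)/N$, which changes their distance by a bounded factor. The height of $\xi$ grows by a factor of order $N^{n}$. If the parameter lies in a suitable residue class, then the height of $\zeta$ drops by a factor of order $N^{m}$. The two effects cancel in \eqref{eq:liou}, and varying $N$ produces all intermediate ratios.

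\section{Approximation in higher degree} \label{high}

\subsection{The general range}

The next result holds without any restriction on the degrees.

\begin{theorem} \label{thmhigh}
Let $n>m\geq 1$. If $X$ is large and
\begin{equation} \label{eq:range}
1\leq \frac{Y}{X}\leq X^{\frac{m(n-1)}{n(d+1)}},
\end{equation}
then there are real algebraic numbers $\xi,\zeta$ that satisfy \eqref{eq:goal}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Y=X^{c}$ and let $X$ tend to infinity. Apply Theorem~\ref{thmlow} if $m\leq 2$, and Theorem~\ref{thmhigh} otherwise. The range \eqref{eq:simple} is included since $n/(d+1)<2$ for $m\leq 2$, and
\[
1+\frac{m(n-1)}{n(d+1)}=\frac{n^{2}+d}{n(d+1)}>\frac{n}{d+1}. \qedhere
\]
\end{proof}

The numbers $\xi$ and $\zeta$ in Theorem~\ref{thmhigh} are roots of integer polynomials of the form
\begin{equation} \label{eq:shape}
P=\frac{(1-bT)^{n}-RQ}{\nu^{n}}, \qquad Q=\nu^{m}T^{m}+(1-bT)S,
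\end{equation}
where $\deg R\leq d$ and $\deg S\leq m-1$. For $\nu=1$ this is close to the examples in~\cite{bm,bug}, where both polynomials also have a root near that of a linear polynomial. In that case our construction cannot make $H(P)$ much smaller than $H(Q)$. The gain comes from the division by $\nu^{n}$, which leads to $H(Q)/H(P)\asymp \nu^{n}/H(R)$. So we need $R$ to be much smaller than the modulus $\nu^{n}$. The following theorem provides $H(R)\asymp\nu^{d}$.

\begin{theorem} \label{congr}
Let $n>m\geq 1$. There exist a prime $p$ and an integer $\beta_{0}$, depending only on $n$ and $m$, with the following property. Let $\nu>1$ be a power of $p$, let $\beta\equiv\beta_{0} \pmod p$ be an integer, and put $b=\nu\beta$. Then there are $R,S_{0}\in\mathbb{Z}[T]$ with $\deg R\leq d$ and $\deg S_{0}\leq m-1$ such that
\begin{equation} \label{eq:congr}
(1-bT)^{n}\equiv R(T)\bigl(\nu^{m}T^{m}+(1-bT)S_{0}(T)\bigr) \pmod{\nu^{n}},
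\end{equation}
all coefficients of $R$ lie in $[0,p\nu^{d}]$, and $R(0)\geq \nu^{d}$.
\end{theorem}

\begin{remark}
We compare our range with a heuristic count, which plays no role in the proofs. There are about $X^{n+1}Y^{m+1}$ pairs $\xi,\zeta$ with the degrees and heights in \eqref{eq:goal}. If they were distributed at random, then about $X^{d+1}Y^{1-d}$ of them would satisfy \eqref{eq:goal}. For $d\geq 2$ this predicts solutions only for $c\leq (d+1)/(d-1)$. One checks that $\kappa(n,m)$ exceeds this value if $m\geq 7$ or $d\geq 7$, and hence whenever $n\geq 13$. For example, if $n=m+2$ then the count stops at $c=3$, whereas $\kappa(n,m)>n/3$.
\end{remark}

\subsection{Previous results on admissible exponents and a consequence}

Following Badziahin~\cite{bad} and Bugeaud~\cite{bug}, call a pair $(u,v)$ of non-negative real numbers {\em admissible} for $(n,m)$ if there is $C>0$ such that
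\[
\vert \xi-\zeta\vert\geq C\, H(\xi)^{-u}H(\zeta)^{-v}
\]
for all real algebraic numbers $\xi,\zeta$ of degrees $n,m$. The pair $(m,n)$ is admissible by \eqref{eq:liou}. Dubickas~\cite{dub} proved that $u\geq m$ and $v\geq m+1$ are necessary, which settles the case $n=m+1$, see~\cite[Theorem~1.4]{bug}. For $n\geq m+2$ one may hope to lower $v$ at the expense of raising $u$. Bugeaud~\cite[Corollary~1.5]{bug} showed that this requires $u-m\geq n-v$. For $m=1$ the examples of~\cite{bd} give $u-1\geq 2(n-v)$. We improve Bugeaud's bound for every $m\geq 2$ and $v<n$.

\begin{corollary} \label{admis}
Let $n\geq m+2$. If $(u,v)$ is admissible for $(n,m)$, then
\[
u-m\geq \kappa(n,m)\,(n-v).
\]
\end{corollary}

\begin{proof}
The pairs from Theorem~\ref{main} with $c=\kappa(n,m)$ show that $u+cv\geq m+cn$.
\end{proof}

For instance, let $n=m+2$ and $0<\epsilon<1$. If the exponent $v=m+1+\epsilon$ of the Subspace Theorem holds with a constant that is polynomial in $H(\xi)$, then the exponent of $H(\xi)$ must satisfy $u>m+(1-\epsilon)n/3$.

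\section{Proofs} \label{proofs}

We first reduce \eqref{eq:goal} to estimates for polynomials that need not be known to be irreducible. The observation that \eqref{eq:liou} itself forces the degrees to be exact is taken from~\cite[Section~2]{bug}. We also use Gelfond's Lemma~\cite[Lemma~A.3]{bugbuch}. It implies that $H(\alpha)\ll H(P)$ for every root $\alpha$ of a non-zero integer polynomial $P$ of degree at most $n$.

\begin{lemma} \label{crit}
Let $Y\geq X$ with $X$ large. Let $P,Q\in\mathbb{Z}[T]$ be non-zero with
\[
\deg P\leq n, \qquad \deg Q\leq m, \qquad H(P)\ll X, \qquad H(Q)\ll Y.
\]
Assume that $Q$ has a real root $\zeta\ll 1$ for which
\begin{equation} \label{eq:crit}
0<\vert P(\zeta)\vert\ll X^{1-m}Y^{-n}, \qquad \vert P^{\prime}(\zeta)\vert\gg X.
\end{equation}
Then $P$ has a real root $\xi$ such that \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Put $\eta=2\vert P(\zeta)/P^{\prime}(\zeta)\vert$, so that $0<\eta\ll X^{-m}Y^{-n}$. On $[\zeta-1,\zeta+1]$ we have $P^{\prime\prime}\ll X$. Hence
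\[
P(\zeta\pm\eta)=P(\zeta)\pm\eta P^{\prime}(\zeta)+O(X\eta^{2}).
\]
The middle term has modulus $2\vert P(\zeta)\vert$, and the error term is $\ll \eta\vert P(\zeta)\vert$. Thus for large $X$ the two values have opposite signs. So $P$ has a real root $\xi$ with $0<\vert\xi-\zeta\vert<\eta$.

Let $n^{\prime}\leq n$ and $m^{\prime}\leq m$ be the degrees of $\xi$ and $\zeta$. By \eqref{eq:liou},
\begin{equation} \label{eq:both}
H(\xi)^{-m^{\prime}}H(\zeta)^{-n^{\prime}}\ll \vert\xi-\zeta\vert\ll X^{-m}Y^{-n},
\end{equation}
and therefore
\[
\left(\frac{X}{H(\xi)}\right)^{m^{\prime}}\cdot\left(\frac{Y}{H(\zeta)}\right)^{n^{\prime}}\cdot X^{m-m^{\prime}}\cdot Y^{n-n^{\prime}}\ll 1.
\]
Gelfond's Lemma gives $H(\xi)\ll X$ and $H(\zeta)\ll Y$, so each of the four factors is $\gg 1$. Consequently each of them is $\ll 1$. As $X$ and $Y$ are large, we obtain $m^{\prime}=m$ and $n^{\prime}=n$, as well as $H(\xi)\asymp X$ and $H(\zeta)\asymp Y$. The last claim in \eqref{eq:goal} now follows from \eqref{eq:both}.
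\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlow}]
Put $\gamma=0$ if $m=1$, and $\gamma=(2n+2)/n$ if $m=2$. Let
\[
\rho(s)=\frac{s^{2}}{1-\gamma s}, \qquad \tau=\rho(1).
\]
Thus $\tau=1$ if $m=1$, and $\tau=-n/(n+2)$ if $m=2$. We claim that there are $A,B\in\mathbb{Q}[T]$ of degree at most $n$ with
\begin{equation} \label{eq:ident}
A(\rho(s))+s^{m}B(\rho(s))=\frac{(1-s)^{2n+m}}{(1-\gamma s)^{n}}.
\end{equation}
For $m=1$ this is the decomposition of $(1-s)^{2n+1}$ into its even and odd parts. For $m=2$ consider the linear map
\[
(A,B)\longmapsto f(s)=(1-\gamma s)^{n}\bigl(A(\rho(s))+s^{2}B(\rho(s))\bigr)
\]
on the space of pairs of polynomials of degree at most $n$, which has dimension $2n+2$. Here $f$ is a polynomial of degree at most $2n+2$, and $f(s)\equiv A(0)(1-\gamma s)^{n}$ modulo $s^{2}$. So the image lies in the space of polynomials of degree at most $2n+2$ with $f^{\prime}(0)=-n\gamma f(0)$. This space also has dimension $2n+2$, and it contains $(1-s)^{2n+2}$ by the choice of $\gamma$. It thus suffices to show that the map is injective. A non-zero element of the kernel has $B\neq 0$ and gives $s^{2}\in\mathbb{Q}(\rho)$. Then $1-\gamma s=s^{2}/\rho$, and hence $s$, lies in $\mathbb{Q}(\rho)$. This is impossible since $\rho$ has degree two, and the claim follows.

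Next we show that
\begin{equation} \label{eq:simpleroot}
(A+B)^{\prime}(\tau)\neq 0.
\end{equation}
The right hand side of \eqref{eq:ident} has a multiple zero at $s=1$, so
\[
A(\tau)+B(\tau)=0, \qquad (A+B)^{\prime}(\tau)\rho^{\prime}(1)+mB(\tau)=0.
\]
If \eqref{eq:simpleroot} were false, we would get $A(\tau)=B(\tau)=0$. Then the left hand side of \eqref{eq:ident} would vanish at both solutions $s=1$ and $s=-\tau$ of $\rho(s)=\tau$. Since $-\tau\neq 1$, the right hand side does not vanish at $s=-\tau$. This proves \eqref{eq:simpleroot}.

For a large integer $t$ let
\[
\sigma=\left(\frac{t}{t+1}\right)^{1/m}, \qquad \zeta_{t}=\rho(\sigma), \qquad P_{t}=(t+1)A+tB.
\]
Then $1-\sigma\asymp t^{-1}$, and $\zeta_{t}$ tends to $\tau$ as $t\to\infty$. From \eqref{eq:ident} and \eqref{eq:simpleroot} we obtain
\begin{equation} \label{eq:pt}
\vert P_{t}(\zeta_{t})\vert=\frac{(t+1)(1-\sigma)^{2n+m}}{\vert 1-\gamma\sigma\vert^{n}}\asymp t^{1-2n-m},
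\qquad \vert P_{t}^{\prime}(\zeta_{t})\vert\asymp t.
\end{equation}
Eliminating $\sigma$ from $\zeta_{t}(1-\gamma\sigma)=\sigma^{2}$ shows that $\zeta_{t}$ is a root of
\[
Q_{t}(T)=
\begin{cases}
(t+1)^{2}T-t^{2}, & m=1,\\
(t+1)(t+1-\gamma^{2}t)T^{2}-2t(t+1)T+t^{2}, & m=2.
\end{cases}
\]

Now let $X\leq Y\leq X^{2}$, and put
\[
N=\bigl\lfloor (X^{2}/Y)^{1/(2n+m)}\bigr\rfloor\geq 1, \qquad t_{0}=(X^{m}Y^{n})^{1/(2n+m)}.
\]
Since $Y\geq X$ and $m+n\geq 3$, we have $N^{3}\leq X^{3/(2n+m)}\leq t_{0}$. By the Chinese Remainder Theorem there is an integer $t$ with
\[
t_{0}\leq t\leq 5t_{0}, \qquad N\mid t, \qquad (N+1)^{2}\mid t+1.
\]
It is large when $X$ is large, and
\begin{equation} \label{eq:sizes}
tN^{n}\asymp X, \qquad t^{2}N^{-m}\asymp Y, \qquad t^{2n+m}\asymp X^{m}Y^{n}.
\end{equation}
Let $M$ be the least common denominator of the coefficients of $A$ and $B$, and define
\[
P(T)=M(N+1)^{n}P_{t}\left(\frac{NT}{N+1}\right), \quad
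Q(T)=\frac{n^{2}}{N^{m}}\,Q_{t}\left(\frac{NT}{N+1}\right), \quad
\zeta=\frac{N+1}{N}\,\zeta_{t}.
\]
Then $P\in\mathbb{Z}[T]$ and $H(P)\ll tN^{n}\asymp X$. For $m=1$ and $m=2$, the polynomial $n^{-2}Q$ equals
\[
\frac{(t+1)^{2}}{N+1}\,T-\frac{t^{2}}{N}
\qquad\text{and}\qquad
\frac{(t+1)(t+1-\gamma^{2}t)}{(N+1)^{2}}\,T^{2}-\frac{2t(t+1)}{N(N+1)}\,T+\frac{t^{2}}{N^{2}},
\]
respectively. As $n\gamma\in\mathbb{Z}$, the choice of $t$ shows that $Q$ is a non-zero integer polynomial, and $H(Q)\ll t^{2}N^{-m}\asymp Y$. Finally $Q(\zeta)=0$ and $\zeta\ll 1$, while \eqref{eq:pt} and \eqref{eq:sizes} yield
\[
\vert P(\zeta)\vert\asymp N^{n}t^{1-2n-m}\asymp X^{1-m}Y^{-n}, \qquad
\vert P^{\prime}(\zeta)\vert\asymp N^{n}t\asymp X.
\]
Lemma~\ref{crit} completes the proof.
\end{proof}

We turn to Section~\ref{high}. We need Hensel's Lemma in several variables, in the following standard form. Let $f_{1},\ldots,f_{k}\in\mathbb{Z}_{p}[x_{1},\ldots,x_{k}]$, let $\mathbf{x}\in\mathbb{Z}_{p}^{k}$ and $j\geq 1$. Suppose that all $f_{i}(\mathbf{x})$ are divisible by $p^{j}$ and that the Jacobian determinant at $\mathbf{x}$ is a unit. Then the $f_{i}$ have a common zero in $\mathbb{Z}_{p}^{k}$ which is congruent to $\mathbf{x}$ modulo $p^{j}$. We will apply this $d$ times, and after each application we round one variable to an integer.

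\begin{proof}[Proof of Theorem~\ref{congr}]
Let $F(w)$ be a polynomial of degree $d$ over a commutative ring, with invertible leading coefficient. There are unique polynomials $G,V$ with
\begin{equation} \label{eq:division}
w^{n}=F(w)G(w)+V(w), \qquad \deg G\leq m, \quad G(0)=1, \quad \deg V\leq d.
\end{equation}
Indeed, divide $w^{n}$ by $F$, change the constant term of the quotient to $1$, and correct the remainder accordingly. The coefficients of $G$ and $V$ are integer polynomials in the coefficients of $F$ and the inverse of its leading coefficient.

We first choose $p$ and $\beta_{0}$. Fix a prime $p\equiv 1\pmod n$ with $p>d^{3}$. Then $w^{n}-1$ has $n$ distinct roots in $\mathbb{F}_{p}$, and we can write
\[
w^{n}-1=F_{0}G_{0}, \qquad \deg F_{0}=d, \quad \deg G_{0}=m, \quad G_{0}(0)=1,
\]
with coprime $F_{0},G_{0}\in\mathbb{F}_{p}[w]$. For $F=F_{0}$ we thus have $G=G_{0}$ and $V=1$ in \eqref{eq:division}. Let $E$ be the space of polynomials over $\mathbb{F}_{p}$ of degree at most $d$, and let $D\colon E\to E$ be the differential at $F_{0}$ of the map $F\mapsto V$. Differentiation of \eqref{eq:division} shows that for every $f\in E$ we have
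\[
D(f)=-fG_{0}-F_{0}g
\]
for some $g$ with $\deg g\leq m$ and $g(0)=0$. If $D(f)=0$, then $G_{0}$ divides $g$. So $g$ is a constant multiple of $G_{0}$ that vanishes at $0$, whence $g=0$ and $f=0$. Therefore $D$ is bijective, and for $1\leq e\leq d$ the space
\[
E_{e}=\{f\in E: \deg D(f)<e\}
\]
has dimension $e$. Choose a basis of $E_{e}$ of monic polynomials with distinct degrees $k_{1}<\cdots<k_{e}\leq d$, and let $W_{e}$ be its Wronskian. Its coefficient in degree $k_{1}+\cdots+k_{e}-e(e-1)/2$ is $\prod_{i<j}(k_{j}-k_{i})$, which is non-zero since $p>d$. Hence $W_{1}\cdots W_{d}$ is a non-zero polynomial of degree at most $d^{3}<p$. We choose $\beta_{0}$ so that it does not vanish at $-\beta_{0}$. Then
\begin{equation} \label{eq:transversal}
\text{no non-zero element of } E_{e} \text{ is divisible by } (w+\beta_{0})^{e}, \qquad 1\leq e\leq d.
\end{equation}

Now let $\nu$ and $\beta$ be as in the theorem. For $\mathbf{r}=(r_{0},\ldots,r_{d})\in\mathbb{Z}_{p}^{d+1}$ with $r_{d}$ a unit, apply \eqref{eq:division} to
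\[
F(w)=\sum_{a=0}^{d}r_{a}(w+\beta)^{a}, \qquad\text{and write}\qquad
V(w)=\sum_{a=0}^{d}v_{a}(\mathbf{r})w^{a}.
\]
Call $\mathbf{r}$ {\em good} if $F$ reduces to $F_{0}$ modulo $p$. For good $\mathbf{r}$ we have $p\mid v_{a}(\mathbf{r})$ for all $a\geq 1$. Moreover, each of the matrices
\[
J_{e}=\left(\frac{\partial v_{a}}{\partial r_{j}}(\mathbf{r})\right)_{e\leq a,j\leq d}, \qquad 1\leq e\leq d,
\]
is invertible modulo $p$. Indeed, a vector in the kernel of $J_{e}$ modulo $p$ defines a polynomial $f\in E$ that is divisible by $(w+\beta_{0})^{e}$ and satisfies $\deg D(f)<e$. By \eqref{eq:transversal} it is zero.

We show by induction on $e=0,1,\ldots,d$ that there is a good $\mathbf{r}$ such that
\begin{itemize}
\item[(i)] $r_{0},\ldots,r_{e}$ are rational integers, with $0\leq r_{0}<p$ and $\nu^{a}\leq r_{a}<2\nu^{a}$ for $1\leq a\leq e$,
\item[(ii)] $v_{a}(\mathbf{r})$ is divisible by $\nu^{\min\{a,e\}}$ for $1\leq a\leq d$.
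\end{itemize}
For $e=0$ take the good vector with entries in $\{0,\ldots,p-1\}$. Let $e\geq 1$ and assume that $\mathbf{r}$ has these properties for $e-1$. Put $q=p$ if $e=1$, and $q=\nu^{e-1}$ otherwise. Then $v_{e}(\mathbf{r}),\ldots,v_{d}(\mathbf{r})$ are divisible by $q$. Keep $r_{0},\ldots,r_{e-1}$ fixed and consider the system
\[
v_{e}=v_{e+1}=\cdots=v_{d}=0
\]
in the variables $r_{e},\ldots,r_{d}$. Multiplication by a power of $r_{d}$ makes it polynomial, and modulo $p$ this only multiplies the Jacobian matrix $J_{e}$ by a unit. By Hensel's Lemma we can solve the system by changing $r_{e},\ldots,r_{d}$ by multiples of $q$. After that, replace $r_{e}$ by the integer in $[\nu^{e},2\nu^{e})$ that is congruent to it modulo $\nu^{e}$. For the resulting vector, $v_{e},\ldots,v_{d}$ are divisible by $\nu^{e}$. This vector is congruent to the original one modulo $q$. Hence it is good, and $v_{a}$ is still divisible by $\nu^{a}$ for $a<e$. The induction is complete.

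Take the vector obtained for $e=d$, so that $\nu^{a}\mid v_{a}$ for all $a$. In \eqref{eq:division} we substitute
\[
w=\frac{1-bT}{\nu T}, \qquad\text{that is}\qquad w+\beta=\frac{1}{\nu T},
\]
and multiply by $(\nu T)^{n}$. The left hand side becomes $(1-bT)^{n}$. The polynomial
\[
R(T)=(\nu T)^{d}F(w)=\sum_{a=0}^{d}r_{a}\nu^{d-a}T^{d-a}
\]
has integer coefficients in $[0,p\nu^{d}]$ by (i), and $R(0)=r_{d}\geq\nu^{d}$. Since $G(0)=1$, we have
\[
(\nu T)^{m}G(w)=\nu^{m}T^{m}+(1-bT)S_{1}(T)
\]
with $S_{1}\in\mathbb{Z}_{p}[T]$ of degree at most $m-1$. Finally,
\[
(\nu T)^{n}V(w)=\sum_{a=0}^{d}v_{a}\nu^{n-a}T^{n-a}(1-bT)^{a}
\]
is divisible by $\nu^{n}$. Thus \eqref{eq:congr} holds for any $S_{0}\in\mathbb{Z}[T]$ of degree at most $m-1$ that is congruent to $S_{1}$ modulo $\nu^{n}$.
\end{proof}

It remains to choose the sizes of $\nu$, $b$ and $S$ in \eqref{eq:shape}.

\begin{proof}[Proof of Theorem~\ref{thmhigh}]
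Let $p$ and $\beta_{0}$ be as in Theorem~\ref{congr}. Let $\nu>1$ be the smallest power of $p$ with $\nu^{m}\geq Y/X$, and let $\beta$ be the smallest integer with $\beta\geq X^{1/n}$ and $\beta\equiv\beta_{0}\pmod p$. With $b=\nu\beta$ we have
\begin{equation} \label{eq:param}
\nu^{m}\asymp \frac{Y}{X}, \qquad \beta^{n}\asymp X, \qquad b^{n}\asymp \nu^{n}X\asymp\nu^{d}Y.
\end{equation}
By \eqref{eq:range} we have $\nu^{d+1}\ll X^{1-1/n}$, and hence
\begin{equation} \label{eq:room}
\frac{\nu^{n}b}{Y}\asymp \nu^{d+1}X^{1/n-1}\ll 1.
\end{equation}
In particular $b\ll Y$.

Let $R$ and $S_{0}$ be given by Theorem~\ref{congr}. Choose $S\in\mathbb{Z}[T]$ of degree $m-1$ with $S\equiv S_{0}\pmod{\nu^{n}}$, all of whose $m$ coefficients lie in $[Y/b,Y/b+\nu^{n})$. By \eqref{eq:room} these coefficients are $\asymp Y/b$. Define $Q$ and $P$ by \eqref{eq:shape}. Then $Q\in\mathbb{Z}[T]$, and $P\in\mathbb{Z}[T]$ by \eqref{eq:congr}. Their degrees are at most $m$ and $n$, respectively. From \eqref{eq:param} we get
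\[
H(Q)\ll \nu^{m}+Y\ll Y, \qquad H(P)\ll \frac{b^{n}+\nu^{d}Y}{\nu^{n}}\ll X.
\]

The coefficients of $R$ and $S$ are non-negative, so for $0\leq x\leq 1$ we have
\begin{equation} \label{eq:values}
R(x)\asymp\nu^{d}, \qquad S(x)\asymp \frac{Y}{b}\gg 1, \qquad S^{\prime}(x)\ll\frac{Y}{b}.
\end{equation}
Since $X$ is large, so is $\beta$, and therefore
\[
Q(1/b)=\beta^{-m}>0, \qquad Q(2/b)=2^{m}\beta^{-m}-S(2/b)<0.
\]
Thus $Q$ has a root $\zeta$ in $(1/b,2/b)$. Put $\delta=b\zeta-1>0$. The equation $Q(\zeta)=0$ gives
\begin{equation} \label{eq:delta}
\delta=\frac{\nu^{m}\zeta^{m}}{S(\zeta)}\asymp \frac{b}{\beta^{m}Y}\ll\beta^{-m}.
\end{equation}
Together with \eqref{eq:param} this yields
\[
\vert P(\zeta)\vert=\left(\frac{\delta}{\nu}\right)^{n}\asymp\left(\frac{\beta^{1-m}}{Y}\right)^{n}\asymp X^{1-m}Y^{-n},
\]
which is the first condition in \eqref{eq:crit}. For the second one, we start from
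\[
Q^{\prime}(\zeta)=m\nu^{m}\zeta^{m-1}-\delta S^{\prime}(\zeta)-bS(\zeta).
\]
The first term is $\ll \beta^{-m}b\ll\beta^{-m}Y$. By \eqref{eq:values} and \eqref{eq:delta}, the second is $\ll\beta^{-m}$, while $bS(\zeta)\asymp Y$. Hence $\vert Q^{\prime}(\zeta)\vert\asymp Y$. Next,
\[
\nu^{n}P^{\prime}(\zeta)=-nb(-\delta)^{n-1}-R(\zeta)Q^{\prime}(\zeta).
\]
As $n\geq 2$, the first term on the right is $\ll\beta^{-m}Y$, whereas the second has modulus $\asymp\nu^{d}Y$. We conclude that
\[
\vert P^{\prime}(\zeta)\vert\asymp\nu^{d-n}Y=\nu^{-m}Y\asymp X.
\]
All assumptions of Lemma~\ref{crit} are satisfied, and the theorem follows.
\end{proof}

\section{Some open problems} \label{openp}

By Theorem~\ref{main}, the set $\mathcal{C}_{n,m}$ contains $[1,2]$ if $m\leq 2$, and also if $m+2\leq n\leq 2m-2$. For fixed $m\geq 3$, however, $\kappa(n,m)$ tends to $1$ as $n$ grows.

\begin{problem}
Does $\mathcal{C}_{n,m}$ contain $[1,2]$ for all $n\geq m+2$? Is $\mathcal{C}_{n,m}$ always an interval?
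\end{problem}

The proof of Theorem~\ref{thmlow} uses that $Q_{t}$, viewed as a binary form, becomes an $m$-th power of a linear form at $t=0$ and at $t=-1$, up to scalars. For $m\geq 3$ we do not know a family with this property that works for all $n$.

The bound $\kappa(n,m)$ is not always optimal, since $3\in\mathcal{C}_{3,1}$. On the other hand, we know of no triple with $n\geq m+2$ and $c>1$ for which \eqref{eq:problem} has been shown unconditionally to be unsolvable. For $(n,m)=(3,1)$, Badziahin~\cite{bad} obtained lower bounds for $\vert\xi-\zeta\vert$ from the $abc$-conjecture that exclude $c>3$.

\begin{problem}
Is $\mathcal{C}_{n,m}$ bounded whenever $n\geq m+2$? If so, is its supremum at most an absolute constant times $n/(n-m)$?
\end{problem}

A positive answer to the last question would mean that the range in Theorem~\ref{main} is optimal up to a constant factor.

\begin{thebibliography}{99}

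\bibitem{bad} D. Badziahin, Distance between cubics and rationals,
{\em Results Math.} 81 (2026), no. 3, Paper No. 58.

\bibitem{bugbuch} Y. Bugeaud, Approximation by Algebraic Numbers,
{\em Cambridge Tracts in Mathematics} 160, Cambridge University Press, 2004.

\bibitem{bug} Y. Bugeaud, On the distance between two algebraic numbers,
{\em arXiv: 2612.21842}.

\bibitem{bd} Y. Bugeaud and A. Dujella, Root separation for reducible integer polynomials,
{\em Acta Arith.} 162 (2014), 393--403.

\bibitem{bm} Y. Bugeaud and M. Mignotte, On the distance between roots of integer polynomials,
{\em Proc. Edinburgh Math. Soc.} 47 (2004), 553--556.

\bibitem{dub} A. Dubickas, Small differences between cubic and rational numbers,
{\em Glasgow Math. J.}, to appear.

\bibitem{gue} R. G\"uting, Approximation of algebraic numbers by algebraic numbers,
{\em Michigan Math. J.} 8 (1961), 149--159.

\bibitem{pej} T. Pejkovi\'c, Root separation for reducible integer polynomials of degrees four and five,
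preprint (2026).

\bibitem{schmidt} W. M. Schmidt, Diophantine Approximation,
{\em Lecture Notes in Math.} 785, Springer, Berlin, 1980.

\end{thebibliography}
\end{document}
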